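\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\VC}{\operatorname{VC}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title[Statistical Models of Least VC Dimension]{The $\lambda$-Exponential Families Are the\\Statistical Models of Least VC Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $q$-exponential family of Tsallis statistics, and its divisive form known as the $\lambda$-exponential family, are usually obtained by postulating a deformed entropy, likelihood or duality. In this paper we derive them from the classical theory of testing, with no deformation among the hypotheses. Consider a model of positive densities with $d \geq 2$ parameters, on an arbitrary sample space, such that the range of the score contains a non-degenerate surface. Its likelihood ratio tests form a class of Vapnik--Chervonenkis (VC) dimension at least $d+1$. We prove that equality holds if and only if the model is a $\lambda$-exponential family for some real $\lambda$, where $\lambda = 0$ is the exponential family. This is a theorem of Pitman--Koopman--Darmois type which does not assume independence, and independent sampling is what forces $\lambda = 0$. It follows from a converse of Dudley's theorem: under the same kind of non-degeneracy, a smooth family of functions whose comparison sets have VC dimension equal to the number of parameters is locally a generalized linear model. We also obtain a converse of Birnbaum's convexity theorem, and show that the normal and Student families are the only analytic multivariate location-scale families of least VC dimension.
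\end{abstract}

\keywords{$\lambda$-exponential family, $q$-exponential family, deformed exponential family, likelihood ratio test, VC dimension, Pitman--Koopman--Darmois theorem, information geometry.}

\maketitle

\section{Introduction}
\subsection{Background}
The special position of the \emph{exponential family}
\begin{equation}\label{eqn:exp}
p(x;\vartheta) = h(x)\, e^{\vartheta \cdot F(x) - \varphi(\vartheta)}
\end{equation}
in statistics does not depend on a choice of entropy. By the theorem of Darmois, Koopman and Pitman \cite{D35,K36,P36}, a regular model must be of this form if independent samples of every size can be reduced to a sufficient statistic of fixed dimension. Thus the exponential function is the conclusion of a theorem whose hypotheses do not mention it.

The best known deformation of \eqref{eqn:exp} is the \emph{$q$-exponential family} of non-extensive statistical physics \cite{T88,N11}. Wong and Zhang \cite{WZ22} put $\lambda = 1-q$ and wrote it as the \emph{$\lambda$-exponential family}
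\begin{equation}\label{eqn:lambda.exp}
p(x;\vartheta) = h(x)\,\big(1 + \lambda \vartheta \cdot F(x)\big)^{1/\lambda} e^{-\varphi_\lambda(\vartheta)},
\end{equation}
where $\varphi_\lambda$ is fixed by normalization and $h$ may be absorbed in the reference measure. We read \eqref{eqn:lambda.exp} as \eqref{eqn:exp} when $\lambda = 0$. They showed that much of the theory of \eqref{eqn:exp} carries over to \eqref{eqn:lambda.exp} once convex duality is replaced by a $\lambda$-duality, and the Kullback--Leibler divergence by the R\'enyi divergence. This leaves a basic question open. Among all conceivable generalizations of \eqref{eqn:exp}, is there a statistical reason to single out \eqref{eqn:lambda.exp}?

Several answers have been proposed. The family maximizes the Tsallis and R\'enyi entropies, but the deformation is already present in these entropies. Amari, Ohara and Matsuzoe \cite{AOM12} characterized it by invariance and conformal properties, within the class of deformed exponential families of Naudts \cite{N04}. Wong \cite{W18} showed that logarithmic divergences describe locally all statistical manifolds of constant curvature; this concerns the geometry of the parameter space rather than the densities. Gayen and Kumar \cite{GK22} proved a Pitman--Koopman--Darmois theorem for power-law families. To do so they replaced the likelihood by a generalized likelihood which contains the exponent $\lambda$. Ordinary sufficiency cannot settle the question. With independence it yields only \eqref{eqn:exp}. Without independence it is too weak, since every model $h(x) G(T(x),\theta)$ has the sufficient statistic $T$.

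\subsection{Outline}
Our idea is to examine the most powerful tests of a model instead of its sufficient statistics. For a model $\{p_\theta\}$ with parameter $\theta \in \Theta \subset \R^d$, let
\begin{equation}\label{eqn:R}
\mathcal{R} = \big\{ \{x : p_\theta(x) > t\, p_{\theta'}(x)\} : \theta,\theta' \in \Theta,\ t > 0 \big\}.
\end{equation}
These are the Neyman--Pearson regions of the model, and also its Bayes classifiers for two classes. They depend on $2d+1$ parameters. For the family \eqref{eqn:lambda.exp}, however, they are all half-spaces in $F$, so that their VC dimension is only $d+1$. Our main result (Theorem \ref{thm:main}) is the converse. For $d \geq 2$, and under a non-degeneracy condition on the range of the score, we have $\VC(\mathcal{R}) \geq d+1$ and
\[
\VC(\mathcal{R}) = d+1 \quad \Longleftrightarrow \quad \{p_\theta\} \text{ is a $\lambda$-exponential family for some } \lambda \in \R.
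\]
The statistic $F$, the power function and the constant $\lambda$ are all produced by the proof. The observation $x$ may be a whole sample with arbitrary dependence, and no regularity in $x$ is assumed.

The result has no analogue for $d = 1$. There $\VC(\mathcal{R}) = 2$ for every regular family with monotone likelihood ratio in the sense of Karlin and Rubin \cite{KR56}, and these form an infinite-dimensional class. The theorem says that the multi-parameter version of this property is rigid.

In Section \ref{sec:setting} we give the definitions and state the main theorem. In Section \ref{sec:rigidity} we prove a more general result for families of real functions (Theorem \ref{thm:glm}). It is a converse of Dudley's theorem on linear classes \cite{D78}, and it characterizes the unnormalized deformed exponential families. In Section \ref{sec:lambda} we deduce the main theorem and show by examples that its hypotheses are needed. Section \ref{sec:consequences} treats independent sampling, convex acceptance regions and location-scale families. Section \ref{sec:conclusion} summarizes the results and what is left open.

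\section{Likelihood ratio tests and VC dimension}\label{sec:setting}
\subsection{Review of VC dimension}
Let $\mathcal{C}$ be a class of subsets of a set $\X$, and let $I \subset \X$ be finite. We say that $\mathcal{C}$ \emph{cuts out} $J \subset I$ if $J = I \cap C$ for some $C \in \mathcal{C}$, and that $\mathcal{C}$ \emph{shatters} $I$ if it cuts out every subset of $I$. The \emph{VC dimension} $\VC(\mathcal{C})$ is the supremum of the sizes of the shattered sets.

We use one classical fact, \emph{Dudley's theorem} \cite{D78}: if $V$ is an $m$-dimensional vector space of real functions on $\X$, then the sets $\{g > 0\}$, $g \in V$, form a class of VC dimension $m$.

\subsection{Rich sets}
The following definition expresses that a set of vectors has enough points on subspaces of codimension two.

\begin{definition}[Rich set]\label{def:rich}
Let $m \geq 3$. A set $S \subset \R^m \setminus \{0\}$ is rich if there is a non-empty open set $\mathcal{G}$ of two-dimensional linear subspaces of $\R^m$ such that $E^\perp$ is spanned by $S \cap E^\perp$ for each $E \in \mathcal{G}$. For $d \geq 2$, a set $S \subset \R^d$ is affinely rich if $\{1\} \times S$ is rich in $\R^{d+1}$.
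\end{definition}

Given such a $\mathcal{G}$, we call its elements \emph{good planes}. A \emph{good pair} is a basis of a good plane, and a \emph{good vector} is a non-zero element of one. The good pairs and the good vectors form open sets.

A two-dimensional piece is enough for richness, however large $d$ is. The proof of the next lemma is in the Appendix.

\begin{lemma}\label{lem:surface}
Let $d \geq 2$, let $U \subset \R^k$ be non-empty and open, and let $s : U \to \R^d$ be a $C^1$ map whose differential has rank at least $2$ everywhere. If $s$ maps no non-empty open set into an affine hyperplane, then $s(U)$ is affinely rich. In particular, every set with non-empty interior is affinely rich.
\end{lemma}

\begin{lemma}\label{lem:rich}
Let $S \subset \R^m$ be rich.
\begin{enumerate}
\item[(i)] If $a$ is a good vector, then $S \cap a^\perp$ spans $a^\perp$. Also, $S$ spans $\R^m$.
\item[(ii)] A linear map which has every element of $S$ as an eigenvector is a multiple of the identity.
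\end{enumerate}
\end{lemma}
\begin{proof}
Since $m \geq 3$ and $\mathcal{G}$ is open, a good vector $a$ lies in two distinct good planes $E,E'$. Then $E \cap E' = \R a$ and $a^\perp = E^\perp + E'^\perp$. This gives the first claim in (i), and the second follows by using two non-parallel good vectors. A map as in (ii) preserves each $E^\perp$, so its transpose preserves each good plane, and hence the line of each good vector. A linear map with an open set of eigenvectors is a multiple of the identity.
\end{proof}

\subsection{The main theorem}
Let $(\X,\nu)$ be a measure space and let $\Theta \subset \R^d$ be open and connected. A \emph{model} is a family of probability densities $p_\theta(x) = p(x;\theta)$, $\theta \in \Theta$, which are defined and strictly positive at every $x \in \X$. We write $\ell = \log p$, and denote the \emph{score} by $s_\theta(x) = \nabla_\theta \ell(x;\theta)$.

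\begin{condition}\label{con:main}
We have $d \geq 2$. For each $x$ the function $\ell(x;\cdot)$ is $C^3$, and for each $\theta$ the range $s_\theta(\X)$ is affinely rich.
\end{condition}

For analytic models with non-singular Fisher information, it suffices to check that $x \mapsto s_\theta(x)$ has rank at least $2$ at a single point; see Corollary \ref{cor:analytic}.

\begin{theorem}[Models of least VC dimension]\label{thm:main}
Under Condition \ref{con:main}, the class \eqref{eqn:R} satisfies $\VC(\mathcal{R}) \geq d+1$, and the following are equivalent.
\begin{enumerate}
\item[(i)] $\VC(\mathcal{R}) = d+1$.
\item[(ii)] There is a statistic $T : \X \to \R^d$ such that every set in $\mathcal{R}$ has the form $\{c + a \cdot T > 0\}$ with $c \in \R$ and $a \in \R^d$.
\item[(iii)] The model is a $\lambda$-exponential family. That is, there exist $\lambda \in \R$, measurable functions $h > 0$ and $F : \X \to \R^d$, and a $C^3$ local diffeomorphism $\vartheta : \Theta \to \R^d$, such that $1 + \lambda \vartheta(\theta) \cdot F(x) > 0$ and
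\[
p(x;\theta) = h(x) \big(1 + \lambda \vartheta(\theta) \cdot F(x)\big)^{1/\lambda} e^{-\varphi_\lambda(\vartheta(\theta))}
\]
for all $x \in \X$ and $\theta \in \Theta$.
\end{enumerate}
The constant $\lambda$ is unique. For any $\theta_0 \in \Theta$ we may take $h = p_{\theta_0}$, $\vartheta(\theta_0) = 0$, and $F$ an invertible affine function of $s_{\theta_0}$.
\end{theorem}

The proof is given in Section \ref{sec:proof}.

\section{A converse of Dudley's theorem}\label{sec:rigidity}
In this section $\X$ is any set, $m \geq 3$, and $\Omega \subset \R^m$ is open. We consider a function $f : \X \times \Omega \to \R$ such that $f_x = f(x;\cdot)$ is $C^3$ for each $x$. We write $v_\theta(x) = \nabla_\theta f(x;\theta)$, and assume that for every $\theta$ the set $v_\theta(\X)$ does not contain $0$ and is rich. For $U \subset \Omega$, the \emph{comparison class} is
\[
\mathcal{Y}(U) = \big\{ \{x : f(x;\theta) > f(x;\theta')\} : \theta,\theta' \in U \big\}.
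\]
When the functions $f(\cdot;\theta)$ are densities, this is the class introduced by Yatracos \cite{Y85} for minimum distance estimation.

\begin{theorem}[Converse of Dudley's theorem]\label{thm:glm}
We have $\VC(\mathcal{Y}(U)) \geq m$ for every non-empty open $U \subset \Omega$. For $\theta_0 \in \Omega$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\VC(\mathcal{Y}(U)) = m$ for some neighborhood $U$ of $\theta_0$.
\item[(ii)] There exist a $C^3$ coordinate system $\vartheta$ on a neighborhood of $\theta_0$, a map $F : \X \to \R^m$ and strictly increasing functions $\Phi_x$ such that, on this neighborhood and for all $x$,
\begin{equation}\label{eqn:glm}
f(x;\theta) = \Phi_x\big(\vartheta(\theta) \cdot F(x)\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}[Deformed exponential families]
A deformed exponential family \cite{N04} consists of the normalized members of a family $\Phi(\vartheta_0 + \sum_{i=1}^d \vartheta_i F_i(x))$, where $\Phi$ is increasing. Vigelis and Cavalcante \cite{VC13} allow $\Phi$ to depend on $x$. Thus \eqref{eqn:glm} is the general form of these families before normalization. Linear representations have been derived from comparisons in decision theory \cite{GS03}, where a linear structure on the data is given in advance. Here it has to be constructed.
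\end{remark}

The proof has three parts. The bound on the VC dimension gives linear relations for the Hessian of $f_x$. These relations define an affine connection on $\Omega$. Finally, this connection is flat.

\subsection{From shattering to linear relations}
\begin{lemma}\label{lem:shatter}
Fix $\theta \in \Omega$, and write $v(x) = v_\theta(x)$ and $H_x = \nabla_\theta^2 f(x;\theta)$.
\begin{enumerate}
\item[(i)] If $I \subset \X$ is finite and $b \cdot v(x) \neq 0$ on $I$, then $\mathcal{Y}(\Omega)$ cuts out $\{x \in I : b \cdot v(x) > 0\}$. In particular, $\VC(\mathcal{Y}(\Omega)) \geq m$.
\item[(ii)] Suppose $\VC(\mathcal{Y}(\Omega)) = m$. Then for every good vector $a$ there is an $m \times m$ matrix $M_a$ such that
\begin{equation}\label{eqn:incidence}
H_x a = M_a v(x) \quad \text{whenever } a \cdot v(x) = 0.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Compare $\theta + \varepsilon b$ with $\theta$ for small $\varepsilon > 0$. It follows that any $m$ points at which the values of $v$ form a basis are shattered.

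(ii) By Lemma \ref{lem:rich}, there are $x_1,\ldots,x_{m-1}$ such that the $v(x_i)$ form a basis of $a^\perp$. Choose $M_a$ so that \eqref{eqn:incidence} holds at these points, and suppose that it fails at a point $x_m$ with $a \cdot v(x_m) = 0$. Then the vectors $(v(x_i), H_{x_i}a) \in \R^{2m}$, $1 \leq i \leq m$, are linearly independent. They are the rows of the Jacobian at $(a,\theta)$ of the map
\[
(b,\theta') \mapsto \big(b \cdot v_{\theta'}(x_1), \ldots, b \cdot v_{\theta'}(x_m)\big),
\]
which vanishes at $(a,\theta)$. So this map sends every neighborhood of $(a,\theta)$ onto a neighborhood of $0$.

Now pick $x_0$ with $a \cdot v(x_0) \neq 0$. The sign of $b \cdot v_{\theta'}(x_0)$ is constant near $(a,\theta)$. Hence we obtain all strict sign patterns on $x_0,\ldots,x_m$ which have this sign at $x_0$. Replacing $b$ by $-b$ gives the remaining ones. By (i), applied at $\theta'$, these $m+1$ points are shattered. This is a contradiction.
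\end{proof}

\subsection{Solving the linear relations}
The matrices $M_a$ are not known to depend regularly on $a$, nor $H_x$ on $x$. The symmetry of $H_x$ makes up for this. We write $H_x(a,b) = a^\top H_x b$.

\begin{lemma}\label{lem:algebra}
Let $v : \X \to \R^m \setminus \{0\}$ have rich range. Let $H_x$, $x \in \X$, be symmetric matrices such that, for each good vector $a$, \eqref{eqn:incidence} holds with some $M_a$. Then there exist a unique symmetric bilinear map $\Gamma : \R^m \times \R^m \to \R^m$ and a unique function $g : \X \to \R$ such that
\begin{equation}\label{eqn:decomp}
H_x(a,b) = \Gamma(a,b) \cdot v(x) + g(x)\,(a \cdot v(x))(b \cdot v(x))
\end{equation}
for all $a$, $b$ and $x$.
\end{lemma}
\begin{proof}
We will use repeatedly the following restatement of richness: if $E$ is a good plane and $w \cdot v(x) = 0$ for all $x$ with $v(x) \in E^\perp$, then $w \in E$. Fix a good plane $E_0$ with basis $a_0,c_0$.

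\emph{Step 1: Linearity in $a$ near $a_0$.} The vectors $b \notin E_0$ for which $(a_0,b)$ is a good pair form a non-empty open set. Fix such a $b$. Choose open balls $A \ni a_0$ and $C \ni c_0$ such that, for all $a \in A$ and $c \in C$, the pairs $(a,b)$ and $(a,c)$ are good and $b \notin \spn(a,c)$.

Let $a \in A$. If $v(x)$ is orthogonal to both $a$ and $b$, then by the symmetry of $H_x$,
\[
(M_a^\top b) \cdot v(x) = H_x(a,b) = (M_b^\top a) \cdot v(x).
\]
So $M_a^\top b - M_b^\top a \in \spn(a,b)$. Let $\beta(a)$ be the coefficient of $b$ in this vector. Then
\begin{equation}\label{eqn:beta}
H_x(a,b) = \big(M_b^\top a + \beta(a) b\big) \cdot v(x) \quad \text{whenever } a \cdot v(x) = 0.
\end{equation}

Let $E = \spn(a,c)$ with $c \in C$. Suppose that $a_1$, $a_2$ and $a_3 = t_1a_1 + t_2a_2$ belong to $A \cap E$. Applying \eqref{eqn:beta} to these three vectors, at the points with $v(x) \in E^\perp$, we get
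\[
\big(\beta(a_3) - t_1\beta(a_1) - t_2\beta(a_2)\big) b \in E.
\]
Since $b \notin E$, the coefficient vanishes. Thus $\beta$ agrees with a linear function on $A \cap E$. In particular, within $A$ it is affine along every line with direction in $C$, and it is homogeneous of degree one.

Take a basis of $\R^m$ contained in $C$. In the corresponding coordinates $\beta$ is affine in each variable separately, so it is a polynomial near $a_0$. Its second derivative vanishes in all directions in the open set $C$, so it is affine. By homogeneity, it is linear near $a_0$.

Now let $b$ run through a basis of $\R^m$ taken from the open set above, and extend linearly in $b$. We obtain an open ball $A' \ni a_0$ and a bilinear map $\Gamma$ such that
\begin{equation}\label{eqn:Gamma}
H_x(a,b) = \Gamma(a,b) \cdot v(x) \quad \text{for all } b \in \R^m
\end{equation}
whenever $a \in A' \cap v(x)^\perp$.

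\emph{Step 2: Equation \eqref{eqn:Gamma} holds whenever $a \in v(x)^\perp$.} Both sides are linear in $a$. So for a given $x$ it is enough to have \eqref{eqn:Gamma} on a non-empty relatively open subset of $v(x)^\perp$. By Step 1, the claim is therefore true on the set $\X'$ of those $x$ for which $v(x)^\perp$ meets $A'$.

Let $A''$ be the set of vectors $a$ such that $(a,a')$ is a good pair for some $a' \in A'$. It is open and contains $E_0 \setminus \{0\}$. Fix $a \in A''$. Every $x$ with $v(x) \in \spn(a,a')^\perp$ belongs to $\X'$. Varying $a'$ so as to get two distinct planes, we see that $a^\perp$ is spanned by vectors $v(x)$ with $x \in \X'$. By \eqref{eqn:incidence}, both sides of \eqref{eqn:Gamma} are linear functions of $v(x)$ when $v(x) \in a^\perp$. They agree on a spanning set, so \eqref{eqn:Gamma} holds for all $x$ with $v(x) \in a^\perp$.

Finally, every hyperplane $v(x)^\perp$ meets $E_0 \setminus \{0\}$, and hence meets $A''$. This proves the claim.

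\emph{Step 3: Symmetrization.} This step is a standard argument of projective differential geometry. Let $K(a,b) = \Gamma(a,b) - \Gamma(b,a)$. By Step 2 and the symmetry of $H_x$, we have $K(a,b) \in \spn(a,b)$ for good pairs. So the polynomial $a \wedge b \wedge K(a,b)$ vanishes on an open set, and hence identically.

In the standard basis we may therefore write $K(e_i,e_j) = \tau_{ij}e_j - \tau_{ji}e_i$ for $i \neq j$. Considering $K(e_i,e_j+e_k)$, we see that $\tau_{ij} = \tau_i$ does not depend on $j$. Thus $K(a,b) = (\tau \cdot a)b - (\tau \cdot b)a$. Replace $\Gamma(a,b)$ by $\Gamma(a,b) + (\tau \cdot b)a$. This makes $\Gamma$ symmetric and does not affect Step 2.

The symmetric form $H_x(a,b) - \Gamma(a,b) \cdot v(x)$ now vanishes whenever $a \in v(x)^\perp$. So it is a multiple of $(a \cdot v(x))(b \cdot v(x))$, which is \eqref{eqn:decomp}.

\emph{Step 4: Uniqueness.} Suppose \eqref{eqn:decomp} holds with $H_x = 0$ for all $x$. By Lemma \ref{lem:rich}(i), $\Gamma(a,b) \in \R a$ whenever $a$ is good. By symmetry, $\Gamma(a,b) \in \R a \cap \R b = \{0\}$ for good pairs. Hence $\Gamma = 0$, and then $g = 0$.
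\end{proof}

\subsection{A flat connection}
\begin{proposition}\label{prop:flat}
Suppose $\VC(\mathcal{Y}(\Omega)) = m$. Then there exist a flat torsion-free connection $D$ on $\Omega$ with $C^1$ coefficients, and $C^1$ functions $g_x$ on $\Omega$, such that for all $x \in \X$,
\begin{equation}\label{eqn:pde}
D\,df_x = g_x\, df_x \otimes df_x \quad \text{and} \quad dg_x \wedge df_x = 0.
\end{equation}
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:shatter} and \ref{lem:algebra}, the decomposition \eqref{eqn:decomp} holds at each $\theta$ with a unique $\Gamma = \Gamma_\theta$. Project \eqref{eqn:decomp} orthogonally to the matrix $v_\theta(x)v_\theta(x)^\top$, so as to eliminate $g$. We get a system of linear equations for $\Gamma_\theta$, indexed by $x$, whose coefficients are $C^1$ in $\theta$. At a given parameter the solution is unique, so some finite subsystem has full column rank there, and hence nearby. It follows that $\Gamma_\theta$ is $C^1$ in $\theta$, and so is $g_x(\theta)$.

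Let $D$ be the connection with Christoffel symbols $\Gamma_\theta$. It is torsion-free, and \eqref{eqn:decomp} is the first equation in \eqref{eqn:pde}. Write $\omega = df_x$. Differentiating once more, we have
\[
(D^2\omega)(a,b,c) = dg_x(a)\,\omega(b)\,\omega(c) + 2g_x^2\,\omega(a)\,\omega(b)\,\omega(c).
\]
Antisymmetrize in $a$ and $b$. If $R$ is the curvature tensor of $D$, the Ricci identity gives
\begin{equation}\label{eqn:ricci}
-\,\omega \circ R(a,b) = (dg_x \wedge \omega)(a,b)\; \omega.
\end{equation}
So every $v_\theta(x)$ is an eigenvector of the transpose of $R(a,b)$. By Lemma \ref{lem:rich}(ii), $R(a,b)$ is $\rho(a,b)$ times the identity, where $\rho$ is a $2$-form. By \eqref{eqn:ricci}, $\rho = -dg_x \wedge df_x$ for every $x$.

If $(a,b)$ is a good pair at $\theta$, there is an $x$ with $df_x(a) = df_x(b) = 0$ at $\theta$, and therefore $\rho(a,b) = 0$. Since the good pairs form an open set, $\rho = 0$. This proves both the flatness of $D$ and the second equation in \eqref{eqn:pde}.
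\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glm}]
The lower bound is Lemma \ref{lem:shatter}(i) applied to $U$. Under (ii), every comparison set has the form $\{\xi \cdot F > 0\}$, so (i) follows from Dudley's theorem.

Assume (i), and apply Proposition \ref{prop:flat} on $U$. Since $D$ is flat and torsion-free, near $\theta_0$ there is a frame of parallel $1$-forms, and these are closed and $C^2$. Their primitives are $C^3$ coordinates $\vartheta$ in which the Christoffel symbols vanish. We shrink the domain so that its image under $\vartheta$ is a ball. Then \eqref{eqn:pde} becomes
\[
\nabla_\vartheta^2 f_x = g_x (\nabla_\vartheta f_x)(\nabla_\vartheta f_x)^\top.
\]
Along any segment, the vector $w = \nabla_\vartheta f_x$ therefore solves an equation $\dot w = \kappa w$ with a continuous scalar $\kappa$. So it is everywhere a positive multiple of its value at $\theta_0$, which we call $F(x)$. Consequently $f_x$ is constant on segments where $\vartheta \cdot F(x)$ is constant, and strictly increasing on segments where $\vartheta \cdot F(x)$ increases. This is \eqref{eqn:glm}.
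\end{proof}

\section{Characterization of the $\lambda$-exponential family}\label{sec:lambda}
\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Fix $\theta_0 \in \Theta$ and let $r_\theta = p_\theta/p_{\theta_0}$. We apply Section \ref{sec:rigidity} with $m = d+1$, $\Omega = \R \times \Theta$ and
\[
f(x;t,\theta) = t + \log r_\theta(x).
\]
The gradient is $v = (1,s_\theta)$, which has rich range, and $\mathcal{Y}(\Omega) = \mathcal{R}$. Hence $\VC(\mathcal{R}) \geq d+1$.

\emph{(iii) $\Rightarrow$ (ii) $\Rightarrow$ (i).} Raise the inequality $p_\theta > t p_{\theta'}$ to the power $\lambda$, or take logarithms if $\lambda = 0$. The result is a strict affine inequality in $F$. This gives (ii) with $T = F$, and (i) then follows from Dudley's theorem.

\emph{(i) $\Rightarrow$ (iii).} Let $D$, $\Gamma$ and $g_x$ be given by Proposition \ref{prop:flat}, and let $e_0$ be the direction of $t$. We have $H_xe_0 = 0$ and $e_0 \cdot v(x) = 1$. So \eqref{eqn:decomp} gives, at each point of $\Omega$,
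\[
\Gamma(e_0,b) \cdot v(x) = -g_x\; b \cdot v(x) \quad \text{for all } b \text{ and } x.
\]
That is, $v(x)$ is an eigenvector of the transpose of $\Gamma(e_0,\cdot)$, with eigenvalue $-g_x$. By Lemma \ref{lem:rich}(ii), $\lambda := -g_x$ does not depend on $x$. By \eqref{eqn:pde}, $d\lambda \wedge df_x = 0$ for all $x$. Since the forms $df_x$ span the cotangent space, $d\lambda = 0$. Thus $\lambda$ is a constant.

Consider the $1$-forms $\omega_x = e^{\lambda f_x} df_x$. They are parallel, because
\[
D\omega_x = e^{\lambda f_x}\big(D\,df_x + \lambda\, df_x \otimes df_x\big) = 0.
\]
As $\Omega$ is connected, a linear relation among them which holds at one point holds everywhere. At $(0,\theta_0)$ we have $\omega_x = (1,s_{\theta_0}(x))$. Choose $x_0,\ldots,x_d$ whose scores at $\theta_0$ are affinely independent, and define $F(x) \in \R^d$ by
\[
s_{\theta_0}(x) = s_{\theta_0}(x_0) + \sum_{i=1}^d F_i(x)\big(s_{\theta_0}(x_i) - s_{\theta_0}(x_0)\big).
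\]
Then, on all of $\Omega$,
\begin{equation}\label{eqn:relation}
\omega_x = \omega_{x_0} + \sum_{i=1}^d F_i(x)\,(\omega_{x_i} - \omega_{x_0}).
\end{equation}

If $\lambda \neq 0$, take the $dt$-component of \eqref{eqn:relation} at $t = 0$. If $\lambda = 0$, integrate \eqref{eqn:relation} from $(0,\theta_0)$ to $(0,\theta)$. In both cases we obtain
\begin{equation}\label{eqn:boxcox}
\log_\lambda \frac{r_\theta(x)}{r_\theta(x_0)} = \vartheta(\theta) \cdot F(x), \qquad \vartheta_i(\theta) := \log_\lambda \frac{r_\theta(x_i)}{r_\theta(x_0)},
\end{equation}
where $\log_\lambda u = (u^\lambda - 1)/\lambda$ and $\log_0 = \log$. It follows that $1 + \lambda\vartheta \cdot F > 0$ and
\[
p_\theta(x) = p_{\theta_0}(x)\big(1 + \lambda \vartheta(\theta) \cdot F(x)\big)^{1/\lambda}\, r_\theta(x_0).
\]
Since $p_\theta$ integrates to one, $r_\theta(x_0) = e^{-\varphi_\lambda(\vartheta(\theta))}$. The map $\vartheta$ is $C^3$ and vanishes at $\theta_0$. If its differential at $\theta$ annihilates a vector $b$, then by \eqref{eqn:boxcox} the function $b \cdot s_\theta$ is constant on $\X$, and so $b = 0$. Thus $\vartheta$ is a local diffeomorphism.

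\emph{Uniqueness of $\lambda$.} Under (iii), differentiation in the coordinates $\vartheta$ gives
\[
\nabla^2\ell = -\lambda(\nabla\ell + \nabla\varphi_\lambda)(\nabla\ell + \nabla\varphi_\lambda)^\top - \nabla^2\varphi_\lambda.
\]
So $\nabla^2\ell + \lambda s_\theta s_\theta^\top$ is an affine function of $s_\theta$, and this property does not depend on the coordinates. If it held for two values of $\lambda$, then $vv^\top$ would be a linear function of $v = (1,s_\theta)$ on $\X$. This contradicts the uniqueness in Lemma \ref{lem:algebra}. \qed

\begin{remark}[Relation to information geometry]
The last part of the argument, from the differential equation to \eqref{eqn:boxcox}, is a form of the known description of $\alpha$-families by autoparallel denormalizations \cite[Section 2.6]{AN00}. What is new is that the equation, and the constancy of $\lambda$, follow from a combinatorial hypothesis. The results of \cite[Sections 3 and 5]{WZ22} can now be applied to any model with $\VC(\mathcal{R}) = d+1$. When $0 \neq \lambda < 1$ and the regularity conditions there hold, its R\'enyi divergence of order $1-\lambda$ is a $\lambda$-logarithmic divergence, whose geometry has constant curvature $\lambda$.
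\end{remark}

\begin{remark}[Relation to optimal transport]
Suppose that $x \mapsto s_\theta(x)$ is a coordinate system, and regard $-\ell$ as a transport cost. The vanishing of its Ma--Trudinger--Wang tensor on orthogonal pairs amounts to the scalar relation obtained by pairing \eqref{eqn:incidence} with $a$. The logarithmic cost has this property \cite{WY22}, but so do other costs, such as $\operatorname{arcsinh}(x \cdot \theta)$ \cite{Ng24}. The rigidity in Theorem \ref{thm:main} comes from the full vector relation \eqref{eqn:incidence}.
\end{remark}

\subsection{Analytic models}
\begin{corollary}\label{cor:analytic}
Let $d \geq 2$, let $\X$ be a connected real-analytic manifold, and let $\ell$ be real-analytic on $\X \times \Theta$. Suppose that no score $s_\theta$ takes all its values in an affine hyperplane, and that for some $\theta_0$ the differential of $s_{\theta_0}$ has rank at least $2$ at some point. Then $\VC(\mathcal{R}) \geq d+1$, and statements (i)--(iii) of Theorem \ref{thm:main} are equivalent.
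\end{corollary}
\begin{proof}
The rank condition persists for $\theta$ in a ball $B$ around $\theta_0$. By analyticity, $s_\theta$ maps no non-empty open set into a hyperplane. By Lemma \ref{lem:surface}, Condition \ref{con:main} holds on $B$. This gives the lower bound and, under (i), the identity \eqref{eqn:boxcox} on $B$. Both sides of \eqref{eqn:boxcox} are analytic in $\theta$, so it holds on $\Theta$. The rest of the proof is unchanged.
\end{proof}

\subsection{Examples}
The first two examples show that we need at least two parameters, and that the range of the score cannot be allowed to be an arbitrary curve.

\begin{example}[One parameter]
Let $p(x;\theta) \propto e^{-(x-\theta)^4}$ on $\R$. The likelihood ratios are monotone, so $\VC(\mathcal{R}) = 2$. The constants and the differences $\ell(\cdot;\theta) - \ell(\cdot;\theta')$ span the cubic polynomials. For $\lambda \neq 0$, the translates of $e^{-\lambda x^4}$ are linearly independent. So (iii) fails for every $\lambda$.
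\end{example}

\begin{example}[A curve of scores]
Let $\X = (0,1)$, $\Theta = \prod_{i=1}^d (i,i+1)$ and $p(x;\theta) \propto \exp(\sum_i e^{\theta_i x})$. We may write
\[
\ell(x;\theta) - \ell(x;\theta') - \log t = x \int_{-\infty}^{\infty} e^{zx} k(z)\,dz,
\]
where $k$ is constant on $(-\infty,0)$, equals the sign of $\theta_i - \theta_i'$ between $\theta_i$ and $\theta_i'$, and vanishes elsewhere. The function $k$ changes sign at most $d$ times. By Laguerre's rule of signs \cite{K68}, the integral changes sign at most $d$ times. So an alternating pattern on $d+2$ points cannot be cut out, and $\VC(\mathcal{R}) = d+1$.

On the other hand, as $\theta_d$ varies, the functions $e^{\theta_d x}$ are linearly independent, and so are the functions $\exp(\lambda e^{\theta_d x})$ for $\lambda \neq 0$. To see this, continue them analytically and let $x \to \infty$. So (iii) fails for every $\lambda$.
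\end{example}

\begin{example}[Larger VC dimension]
Suppose that, for some $\theta,\theta',t$, the set $Z = \{p_\theta = tp_{\theta'}\}$ is not all of $\X$, and that the $2d+1$ functions $1,s_\theta,s_{\theta'}$ are linearly independent on $Z$. As in Lemma \ref{lem:shatter}, perturbing $(\theta,\theta',t)$ produces all strict sign patterns on suitable $2d+1$ points of $Z$, without changing the sign at a given point outside $Z$. Exchanging $\theta$ with $\theta'$ and inverting $t$ reverses all signs. So $\VC(\mathcal{R}) \geq 2d+2$, twice the least value.
\end{example}

\section{Statistical consequences}\label{sec:consequences}
\subsection{Independent sampling}
We first locate the classical exponential family within Theorem \ref{thm:main}. For $d = 1$, a characterization of this kind is due to Borges and Pfanzagl \cite{BP63}.

\begin{corollary}\label{cor:iid}
Let $d,n \geq 2$, and let $\ell(x;\cdot)$ be $C^3$ for each $x$. Suppose that each set $s_\theta(\X)$ contains a $C^1$ curve, no subarc of which lies in a hyperplane. Then the likelihood ratio tests based on $n$ i.i.d.\ observations have VC dimension $d+1$ if and only if $\{p_\theta\}$ is an exponential family with a $d$-dimensional statistic.
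\end{corollary}
\begin{proof}
The joint score is $\sum_j s_\theta(x_j)$. If $\gamma$ is the curve, then its range contains a translate of the image of $(u,u') \mapsto \gamma(u) + \gamma(u')$. This map has rank $2$ on a non-empty open set, because $\gamma$ does not lie in a line. By Lemma \ref{lem:surface}, the joint model satisfies Condition \ref{con:main}. The ``if'' part is now immediate.

Conversely, suppose that the joint model is $\lambda$-exponential. If $\lambda \neq 0$, then $\prod_j r_\theta(x_j)^\lambda$ is an affine function of $\sum_j s_{\theta_0}(x_j)$. Its mixed difference in $x_1$ and $x_2$ must vanish, which gives $(r_\theta(x)^\lambda - r_\theta(y)^\lambda)^2 = 0$ for all $x$, $y$ and $\theta$. Then the score is constant in $x$, a contradiction. So $\lambda = 0$. Fixing $x_2,\ldots,x_n$, we see that $\log r_\theta$ is an affine function of $s_{\theta_0}$.
\end{proof}

Thus the deformation $\lambda \neq 0$ is exactly the additional freedom gained by dropping independence.

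\subsection{Convex acceptance regions}
A \emph{Bayes acceptance region}, for a simple null hypothesis $\theta'$ against finitely many alternatives, is a set
\[
\Big\{ x : \sum_j w_j\, p_{\theta_j}(x) \leq p_{\theta'}(x) \Big\}, \qquad w_j > 0.
\]
In an exponential family these regions are convex in the statistic. This is the basis of Birnbaum's complete class theorem \cite{B55}. The following extension and converse give a statistical meaning to the range $q = 1 - \lambda \geq 0$.

\begin{theorem}\label{thm:birnbaum}
\leavevmode
\begin{enumerate}
\item[(i)] In a $\lambda$-exponential family with $\lambda \leq 1$, every Bayes acceptance region is the preimage under $F$ of a convex set.
\item[(ii)] Let $\X$ be a convex subset of $\R^d$. Consider a model which satisfies Condition \ref{con:main} and for which some $s_{\theta_0}(\X)$ has non-empty interior. If all Bayes acceptance regions are convex, then the model is a $\lambda$-exponential family with $\lambda \leq 1$.
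\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\lambda \neq 0$, and put $L_j(y) = 1 + \lambda\vartheta(\theta_j) \cdot y$ and $L(y) = 1 + \lambda\vartheta(\theta') \cdot y$. We work on the convex set where these are all positive. After changing the weights, the region is given by $\sum_j w_jL_j^{1/\lambda} \leq L^{1/\lambda}$. Let $N = (\sum_j w_jL_j^{1/\lambda})^\lambda$. If $0 < \lambda \leq 1$, then $N$ is convex and the region is $\{N \leq L\}$. If $\lambda < 0$, then $N$ is concave and the region is $\{N \geq L\}$. If $\lambda = 0$, the region is a sublevel set of a sum of exponentials.

(ii) By Radon's theorem, any $d+2$ points of $\X$ can be split into two sets $I,J$ whose convex hulls meet. Suppose that $\{p_\theta > tp_{\theta'}\}$ contains $I$ and misses $J$. Then, for some $t' > t$, we have $I \subset \{t'p_{\theta'} \leq p_\theta\}$ and $J \subset \{p_\theta \leq tp_{\theta'}\}$. These two sets are convex and disjoint, which is impossible. So $\mathcal{R}$ does not cut out a part of a Radon partition, and $\VC(\mathcal{R}) = d+1$. By Theorem \ref{thm:main}, the model is $\lambda$-exponential, with $h = p_{\theta_0}$ and $F$ an invertible affine function of $s_{\theta_0}$.

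Suppose that $\lambda > 1$. Since $F(\X)$ contains a ball, there are points $x_0,\ldots,x_{d+1}$ such that $F(x_0)$ is interior to the simplex with vertices $F(x_1),\ldots,F(x_{d+1})$, and $F_1(x_i) \neq F_1(x_0)$ for $i \geq 1$. Every splitting of these points, other than $x_0$ against the rest, is strictly separated by an affine function of $F$. By Lemma \ref{lem:shatter}(i), it is cut out by $\mathcal{R}$. So the Radon partition of the points $x_i \in \R^d$ is $x_0$ against the rest. That is, $x_0$ lies in the convex hull of $x_1,\ldots,x_{d+1}$.

For small $\varepsilon > 0$, the vectors $(\pm\varepsilon,0,\ldots,0)$ belong to $\vartheta(\Theta)$. Therefore $\{G(F_1) \leq 1\}$ is a Bayes acceptance region for the null hypothesis $\theta_0$, where
\[
G(z) = w_+(1 + \lambda\varepsilon z)^{1/\lambda} + w_-(1 - \lambda\varepsilon z)^{1/\lambda}, \qquad w_\pm > 0.
\]
The function $G$ is strictly concave. Choose $w_+/w_-$ so that its maximum is at $F_1(x_0)$. Then scale the weights so that the region contains $x_1,\ldots,x_{d+1}$ but not $x_0$. This region is not convex, a contradiction.
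\end{proof}

\subsection{Location and location-scale families}
Two of the principal examples in \cite{WZ22} are Student's $t$-distribution and the Dirichlet perturbation model of Pal and Wong \cite{PW20}. The latter is a location family in log-ratio coordinates. We show that symmetry leaves no other non-exponential examples. For the one-dimensional exponential case see \cite{F62}.

\begin{theorem}\label{thm:location}
Let $k \geq 2$, and let $p$ be a positive real-analytic probability density on $\R^k$ which tends to $0$ at infinity.
\begin{enumerate}
\item[(i)] The location family $p(x-\mu)$ has $\VC(\mathcal{R}) = k+1$ if and only if it is an exponential family with a $k$-dimensional statistic, or $p$ is the density of an invertible affine image of $(\log(D_i/D_0))_{i=1}^k$ for a Dirichlet random vector $(D_0,\ldots,D_k)$.
\item[(ii)] The location-scale family $\sigma^{-k}p((x-\mu)/\sigma)$ has $\VC(\mathcal{R}) = k+2$ if and only if $p$ is a normal or a Student $t$ density.
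\end{enumerate}
\end{theorem}
\begin{proof}
We first check the hypotheses of Corollary \ref{cor:analytic}. An affine relation among the scores has the form $(a + cx) \cdot \nabla\log p(x) = c'$ with $(a,c) \neq 0$. If $c = 0$, then $p$ is an exponential function along lines with direction $a$. If $c \neq 0$, then evaluating at $x = -a/c$ gives $c' = 0$, so $p$ is constant along the rays from this point. Both contradict the decay of $p$.

Next, take a ball around $0$ on whose boundary $\log p < \log p(0) - 1$. For all small $y$, the function $\log p(x) - y \cdot x$ attains its maximum over the ball in the interior. So the range of $\nabla\log p$ has an interior point. By Sard's theorem, $\nabla^2\log p$ has rank $k \geq 2$ somewhere.

For the listed families, the powers $p_\theta^\lambda$ for a suitable $\lambda$, or else the log-likelihood ratios and the constants, lie in a space of dimension $d+1$. So the ``if'' parts follow from Dudley's theorem. For the ``only if'' parts, we may now assume that the family is $\lambda$-exponential.

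(i) Let $\lambda \neq 0$ and $u = p^\lambda$. The translates of $u$ span a space $W$ of dimension at most $k+1$. It contains the linearly independent functions $u,\partial_1u,\ldots,\partial_ku$, so its dimension is $k+1$. Let $\mathbb{A}$ be the commutative algebra of operators on $W$ generated by $1,\partial_1,\ldots,\partial_k$. The map $a \mapsto au$ from $\mathbb{A}$ to $W$ is bijective, so $1,\partial_1,\ldots,\partial_k$ is a basis of $\mathbb{A}$. Define $\tau(a) = (au)(0)$. Then
\[
\tau(e^{t + x \cdot \partial}) = e^t u(x) > 0,
\]
so $\tau$ is positive on the group $\exp\mathbb{A}$. Moreover, if $\tau(ab) = 0$ for all $a \in \exp\mathbb{A}$, then $bu = 0$ and hence $b = 0$.

Suppose that $1 + tb \in \exp\mathbb{A}$ for all real $t$ of large absolute value. Then $\tau(a) + t\tau(ab) > 0$ for all such $t$ and all $a \in \exp\mathbb{A}$, which forces $b = 0$. This applies to every nilpotent $b$, so $\mathbb{A}$ is a product of copies of $\R$ and $\mathbb{C}$. It also applies to the idempotent of a complex factor, so $\mathbb{A} \cong \R^{k+1}$. Consequently
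\[
u(x) = \sum_{j=0}^k c_j e^{b_j \cdot x},
\]
where $c_j > 0$ and the $b_j$ are affinely independent.

Since $u^{1/\lambda} \to 0$ at infinity, we must have $\lambda < 0$ and $u \to \infty$. Hence $0 = \sum_j w_jb_j$ with $w_j > 0$ and $\sum_j w_j = 1$. Put $\alpha_j = -w_j/\lambda$ and $y_i = (b_i - b_0) \cdot x + \log(c_i/c_0)$. Then
\[
p \propto e^{\sum_{i=1}^k \alpha_iy_i}\Big(1 + \sum_{i=1}^k e^{y_i}\Big)^{-(\alpha_0 + \cdots + \alpha_k)}.
\]
This is the density of the log-ratios of a Dirichlet vector with parameters $\alpha_0,\ldots,\alpha_k$.

(ii) If $\lambda \neq 0$, let $u = p^\lambda$ and let $W$ be the span of the functions $p_\theta^\lambda$. If $\lambda = 0$, let $u = \log p$ and let $W$ be the span of the constants and the log-likelihood ratios. In both cases $\dim W \leq k+2$, and $W$ is invariant under translations and dilations.

Conjugation by a dilation shows that $\partial_i$ is similar on $W$ to $\sigma\partial_i$ for every $\sigma > 0$, so it is nilpotent. Hence $W$ consists of polynomials. By dilation invariance it is the direct sum of its homogeneous parts $W_j$. When $\lambda = 0$, the space $W$ contains $1$, $\partial_iu$ and $x \cdot \nabla u$. So $u$ is a polynomial whose homogeneous parts lie in $W$. Thus $u \in W$ in both cases.

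Suppose that a derivative $\partial_a$, $a \neq 0$, annihilates $W_1$. The derivatives of order $j-1$ of an element of $W_j$ lie in $W_1$, so $\partial_a$ annihilates all of $W$. Then $\partial_ap = 0$, which is impossible. Therefore $\dim W_0 + \dim W_1 = k+1$, and at most one dimension is left for the degrees $j \geq 2$. A non-zero element of $W_j$ with $j \geq 3$ would have a non-zero derivative in $W_{j-1}$. So $u$ has degree at most $2$.

If $\lambda = 0$, then $u \to -\infty$ at infinity and $p$ is normal. If $\lambda \neq 0$, the positive polynomial $u$ cannot tend to $0$. So $\lambda < 0$, the quadratic part of $u$ is positive definite, and $p = u^{1/\lambda}$ is a Student density.
\end{proof}

Note that elliptical symmetry in (ii) is a conclusion rather than an assumption.

\section{Conclusion}\label{sec:conclusion}
We have shown that the $\lambda$-exponential families are the models whose most powerful tests are combinatorially as simple as possible. This selects the Tsallis deformation from all smooth non-degenerate models without reference to an entropy or a duality. Table \ref{tab:summary} lists the characterizations, each under the hypotheses stated above.

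\begin{table}[h!]
\centering
\begin{tabular}{|p{4.6cm}|c|p{4.4cm}|}\hline
\textbf{Class of sets} & \textbf{Least VC dim.} & \textbf{Attained exactly by}\\ \hline
Comparisons of functions, $m$ parameters & $m$ & unnormalized deformed exponential families, locally (Theorem \ref{thm:glm})\\ \hline
Likelihood ratio tests & $d+1$ & $\lambda$-exponential families (Theorem \ref{thm:main})\\ \hline
The same, for i.i.d.\ samples & $d+1$ & exponential families (Corollary \ref{cor:iid})\\ \hline
The same, for location families on $\R^k$ & $k+1$ & exponential and Dirichlet perturbation models (Theorem \ref{thm:location})\\ \hline
The same, for location-scale families on $\R^k$ & $k+2$ & normal and Student families (Theorem \ref{thm:location})\\ \hline
\end{tabular}
\caption{Families of least VC dimension.}
\label{tab:summary}
\end{table}

Several cases are not covered. We have assumed a common support, which excludes the compactly supported $q$-Gaussian families. Richness excludes countable sample spaces, although a lattice has many incidences and may be rigid too. We have also treated only the least value of the VC dimension. The next value is a natural problem: the comparison class of a normalized deformed exponential family with $d$ parameters has VC dimension at most $d+1$, and we do not know whether this property characterizes such families.

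\section*{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:surface}]
Let $v = (1,s) : U \to \R^{d+1}$. By hypothesis, no proper linear subspace contains the image under $v$ of a non-empty open set. For $y = (y_1,\ldots,y_{d-1}) \in U^{d-1}$, let $\Lambda_y$ be the span of the vectors $v(y_j)$. Let $O_i$ be the set of $y$ such that these vectors are linearly independent and
\[
\Lambda_y + dv_{y_i}(\R^k) = \R^{d+1}.
\]
This set is open. We claim that it is dense. Given $y$, choose $e,e' \in \R^k$ such that $v(y_i)$, $dv_{y_i}(e)$ and $dv_{y_i}(e')$ are linearly independent. This is possible because $ds$ has rank at least $2$ and the first component of $v$ is constant. Now perturb the other $d-2$ points one at a time, so that each new vector $v(y_j)$ is outside the span of the vectors chosen before. We end with a basis of $\R^{d+1}$, which proves the claim.

Take $y \in \bigcap_i O_i$, and let $a,b$ be a basis of $\Lambda_y^\perp$. The map $z \mapsto (a \cdot v(z), b \cdot v(z))$ vanishes at each $y_i$ and is a submersion there. By the implicit function theorem, for every $(a',b')$ near $(a,b)$ there are points $y_i'$ near $y_i$ with $a' \cdot v(y_i') = b' \cdot v(y_i') = 0$. The $d-1$ vectors $v(y_i')$ are still linearly independent, so they span $\spn(a',b')^\perp$. Hence $v(U)$ is rich. For the last statement of the lemma, let $s$ be the identity map on a ball.
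\end{proof}

\begin{thebibliography}{99}
\bibitem{AN00} S.~Amari and H.~Nagaoka. \emph{Methods of Information Geometry}. American Mathematical Society, 2000.
\bibitem{AOM12} S.~Amari, A.~Ohara, and H.~Matsuzoe. Geometry of deformed exponential families: Invariant, dually-flat and conformal geometries. \emph{Physica A}, 391:4308--4319, 2012.
\bibitem{B55} A.~Birnbaum. Characterizations of complete classes of tests of some multiparametric hypotheses, with applications to likelihood ratio tests. \emph{Ann. Math. Statist.}, 26:21--36, 1955.
\bibitem{BP63} R.~Borges and J.~Pfanzagl. A characterization of the one parameter exponential family of distributions by monotonicity of likelihood ratios. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 2:111--117, 1963.
\bibitem{D35} G.~Darmois. Sur les lois de probabilit\'e \`a estimation exhaustive. \emph{C. R. Acad. Sci. Paris}, 200:1265--1266, 1935.
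\bibitem{D78} R.~M. Dudley. Central limit theorems for empirical measures. \emph{Ann. Probab.}, 6:899--929, 1978.
\bibitem{F62} T.~S. Ferguson. Location and scale parameters in exponential families of distributions. \emph{Ann. Math. Statist.}, 33:986--1001, 1962.
\bibitem{GK22} A.~Gayen and M.~A. Kumar. Generalized Fisher--Darmois--Koopman--Pitman theorem and Rao--Blackwell type estimators for power-law distributions. arXiv:2205.00530, 2022.
\bibitem{GS03} I.~Gilboa and D.~Schmeidler. Inductive inference: An axiomatic approach. \emph{Econometrica}, 71:1--26, 2003.
\bibitem{K68} S.~Karlin. \emph{Total Positivity}. Stanford University Press, 1968.
\bibitem{KR56} S.~Karlin and H.~Rubin. The theory of decision procedures for distributions with monotone likelihood ratio. \emph{Ann. Math. Statist.}, 27:272--299, 1956.
\bibitem{K36} B.~O. Koopman. On distributions admitting a sufficient statistic. \emph{Trans. Amer. Math. Soc.}, 39:399--409, 1936.
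\bibitem{N04} J.~Naudts. Estimators, escort probabilities, and $\phi$-exponential families in statistical physics. \emph{J. Inequal. Pure Appl. Math.}, 5(4):102, 2004.
\bibitem{N11} J.~Naudts. \emph{Generalised Thermostatistics}. Springer, 2011.
\bibitem{Ng24} D.~Nguyen. Families of costs with zero and nonnegative MTW tensor in optimal transport and the $c$-divergences. arXiv:2401.00953, 2024.
\bibitem{PW20} S.~Pal and T.-K.~L. Wong. Multiplicative Schr\"odinger problem and the Dirichlet transport. \emph{Probab. Theory Related Fields}, 178:613--654, 2020.
\bibitem{P36} E.~J.~G. Pitman. Sufficient statistics and intrinsic accuracy. \emph{Proc. Cambridge Philos. Soc.}, 32:567--579, 1936.
\bibitem{T88} C.~Tsallis. Possible generalization of Boltzmann--Gibbs statistics. \emph{J. Stat. Phys.}, 52:479--487, 1988.
\bibitem{VC13} R.~F. Vigelis and C.~C. Cavalcante. On $\varphi$-families of probability distributions. \emph{J. Theoret. Probab.}, 26:870--884, 2013.
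\bibitem{W18} T.-K.~L. Wong. Logarithmic divergences from optimal transport and R\'enyi geometry. \emph{Inf. Geom.}, 1:39--78, 2018.
\bibitem{WY22} T.-K.~L. Wong and J.~Yang. Pseudo-Riemannian geometry embeds information geometry in optimal transport. arXiv:1906.00030, 2019.
\bibitem{WZ22} T.-K.~L. Wong and J.~Zhang. Tsallis and R\'enyi deformations linked via a new $\lambda$-duality. arXiv:2107.11925, 2021.
\bibitem{Y85} Y.~G. Yatracos. Rates of convergence of minimum distance estimators and Kolmogorov's entropy. \emph{Ann. Statist.}, 13:768--774, 1985.
\end{thebibliography}
\end{document}
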